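# The optimal product condition for cutoff under non-negative Ollivier–Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres conjectured that the product condition $t_{\rm mix}\gg t_{\rm rel}$ implies cutoff. For finite chains with non-negative Ollivier–Ricci curvature, Salez proved cutoff under the stronger condition $t_{\rm mix}\gg (t_{\rm rel}\log\Delta)^2$, where $1/\Delta$ is the smallest transition probability. We determine the optimal condition for this class. It is
$$t_{\rm mix}\gg t_{\rm rel}^2\,\log^2\big(1+\sqrt{\Delta/t_{\rm rel}}\big).$$
In particular $t_{\rm mix}\gg\Delta\,t_{\rm rel}$ suffices, so Peres' conjecture holds for non-negatively curved chains with bounded $\Delta$. Conversely, for all orders of magnitude of $t_{\rm rel}$ and of $\Delta\to\infty$, we construct reversible non-negatively curved chains that lie at the threshold and have no cutoff. The main tool is a variant of the coupling by change of measure that Zhou introduced on graphs to study volume growth.

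## 1. Introduction

### 1.1 Setting

Let $P$ be an irreducible stochastic matrix on a finite set $V$ with $|V|\ge2$. We always assume symmetric support: $P(x,y)>0$ if and only if $P(y,x)>0$. Reversibility is not assumed. Put $L=P-I$ and $P_t=e^{tL}$, and let $\pi$ be the stationary law.

Write $x\sim y$ if $x\ne y$ and $P(x,y)>0$. Let $\rho$ be the resulting graph distance and $W_1$ the associated Wasserstein distance. Set
$$\Delta=\max_{x\sim y}\frac1{P(x,y)} .$$
For simple random walk, $\Delta$ is the maximum degree. The relaxation time $t_{\rm rel}$ is the least constant such that, for all $f$,
$$\operatorname{Var}_\pi f\le t_{\rm rel}\,\mathcal E(f),\qquad \mathcal E(f)=\tfrac12\sum_{x,y}\pi(x)P(x,y)\big(f(y)-f(x)\big)^2 .$$
Since $\mathcal E(f)\le2\operatorname{Var}_\pi f$, we have $t_{\rm rel}\ge1/2$.

The chain is *non-negatively curved* in the sense of Ollivier [Ol] if $\widehat P=(I+P)/2$ satisfies
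$$W_1\big(\widehat P(x,\cdot),\widehat P(y,\cdot)\big)\le\rho(x,y)\qquad\text{for all }x,y. \tag{1}$$
It suffices to check this for $x\sim y$. Some authors require (1) for $P$ itself, which is stronger. All our results, including the counterexamples, hold under either convention.

Let $\|\cdot\|$ denote total variation distance. For an initial law $\mu$, put
$$t_\mu(\varepsilon)=\min\{t\ge0:\|\mu P_t-\pi\|\le\varepsilon\}.$$
For a non-empty set $S\subseteq V$ of starting states, put $t_S(\varepsilon)=\max_{x\in S}t_{\delta_x}(\varepsilon)$. The worst-case mixing time is $t_{\rm mix}(\varepsilon)=t_V(\varepsilon)$, and $t_{\rm mix}=t_{\rm mix}(1/4)$.

A sequence of chains has *cutoff from $S$* if $t_S(1-\varepsilon)/t_S(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$. "Cutoff" alone refers to $S=V$. We write $a\gg b$ if $a/b\to\infty$, and use $\lesssim$, $\gtrsim$, $\asymp$ for bounds up to absolute constants.

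### 1.2 The problem and previous results

In 2004 Peres proposed that the *product condition* $t_{\rm mix}\gg t_{\rm rel}$ should imply cutoff. For reversible chains the condition is necessary. Examples of Aldous and of Pak show that it is not sufficient, and Aldous' example has bounded $\Delta$; see [LP, Chapter 18]. Identifying natural classes of chains for which it is sufficient is a central open problem [S3, Problem 1.2].

The conjecture holds for birth-and-death chains [DLP], for walks on trees [BHP], and for non-negatively curved *diffusions* [S2]. See [HKS, HHS, BHS] for recent work on exclusion processes and on nilpotent and abelian groups.

For finite chains with non-negative Ollivier–Ricci curvature, the best general result we know of is the following.

> **Theorem** (Salez [S1]). A sequence of non-negatively curved chains has cutoff if, for every fixed $\varepsilon\in(0,1)$,
> $$t_{\rm mix}(\varepsilon)\gg(t_{\rm rel}\log\Delta)^2. \tag{2}$$
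> The window is then $O_\varepsilon(\sqrt{t_{\rm mix}}\;t_{\rm rel}\log\Delta)$.

Even for bounded $\Delta$, this requires $t_{\rm mix}\gg t_{\rm rel}^2$ rather than $t_{\rm mix}\gg t_{\rm rel}$. The later curvature criteria for finite chains of Pedrotti and Salez [PS1, PS3] and of Okamura [Ok] assume Bakry–Émery curvature, which (1) does not imply. In the other direction, Münch and Salez [MS] showed that *transitive* non-negatively curved chains with bounded $\Delta$ never have cutoff.

Two questions remain. Does the product condition imply cutoff under non-negative Ollivier–Ricci curvature, as it does for diffusions? If a correction in $\Delta$ is needed, what is the right one? We answer both.

### 1.3 New results

For $D,T>0$ define
$$\ell(D,T)=T\log\big(1+\sqrt{D/T}\big).$$
This function is increasing in both variables and homogeneous of degree one. For a given chain we write $\ell=\ell(\Delta,t_{\rm rel})$. Then
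$$\ell\le\sqrt{\Delta\,t_{\rm rel}}\qquad\text{and}\qquad \ell\le t_{\rm rel}\log\big(1+\sqrt{2\Delta}\big). \tag{3}$$

**Theorem 1 (window bound).** *For every non-negatively curved chain, every non-empty $S\subseteq V$ and every $\varepsilon\in(0,1/2)$,*
$$t_S(\varepsilon)-t_S(1-\varepsilon)\le 11\,\varepsilon^{-3/2}\,\ell\,\sqrt{t_S(1-\varepsilon)+t_{\rm rel}} .$$
*Consequently, a sequence of such chains has cutoff from $S$ whenever $t_S(1/4)\gg\ell^2$.*

By (3), this contains Salez's criterion (2). It also shows that $t_{\rm mix}\gg\Delta\,t_{\rm rel}$ implies cutoff.

**Corollary 2 (Peres' conjecture for sparse non-negatively curved chains).** *For a sequence of non-negatively curved chains with bounded $\Delta$, the product condition implies cutoff, with window $O(\sqrt{t_{\rm mix}t_{\rm rel}})$ for each fixed $\varepsilon$. If the chains are reversible, cutoff is equivalent to the product condition.*

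The threshold $\ell^2$ cannot be lowered in any regime.

**Theorem 3 (optimality).** *Let $D_n,T_n\ge1$ be arbitrary sequences with $D_n\to\infty$. For all large $n$ there is a reversible non-negatively curved chain with*
$$\Delta\asymp D_n,\qquad t_{\rm rel}\asymp T_n,\qquad t_{\rm mix}\asymp\ell(D_n,T_n)^2,$$
*such that $t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\gtrsim t_{\rm mix}$ for an absolute constant $\varepsilon>0$. These chains satisfy the product condition and have no cutoff.*

Taking $T_n=D_n$ shows that, in the condition $t_{\rm mix}\gg\Delta\,t_{\rm rel}$, the factor $\Delta$ cannot be replaced by any $o(\Delta)$. Taking $T_n=1$ shows that the factor $\log\Delta$ in (2) is necessary. The theorem also shows that Corollary 2 fails if $\Delta$ is allowed to diverge, however slowly.

Both theorems use the following bound, which holds for every initial law.

**Theorem 4.** *For every non-negatively curved chain, every initial law $\mu$ and every $\varepsilon\in(0,1)$,*
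$$t_\mu(\varepsilon)\le\frac{6\,\ell\,W_1(\mu,\pi)+2\,t_{\rm rel}}{\varepsilon}.$$

**Examples.** The walk on $\{0,\dots,n\}$ with bias $n^{-\alpha}$, $0<\alpha<1$, is non-negatively curved, with $t_{\rm rel}\asymp n^{2\alpha}$ and $t_{\rm mix}\asymp n^{1+\alpha}$. Condition (2) detects its cutoff only for $\alpha<1/3$. Corollary 2 covers all $\alpha<1$ and gives the true order of the window.

For a multidimensional class, fix $m$ and $\delta>0$, and place any number of particles on $m$ sites. A site $i$ holding $a\ge1$ particles sends one to site $j$ at rate $g_i(a)p_j/m$. Here $p$ is a probability vector with entries at least $\delta$, and the $g_i$ are arbitrary non-decreasing functions with values in $[\delta,1]$. This zero-range process is reversible and has $\Delta\le m/\delta^2$. The basic coupling keeps adjacent configurations at distance at most one, so (1) holds. Hence every sequence of such processes has cutoff if and only if it satisfies the product condition.

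### 1.4 Method and credit

Zhou [Z] proved a log-Harnack inequality under (1) and used it to bound volume growth and displacement on bounded-degree graphs. His idea is a discrete form of the coupling by change of measure of [ATW]. One takes a coupling in which the distance is a supermartingale, speeds up a single move that brings the second walker closer to the first, and pays for this in relative entropy.

Zhou lets the extra rate blow up, so that the walkers surely meet by a given time. We keep it constant and allow a small probability of failure. The entropy cost is then linear in $W_1$, with a free parameter that we can balance against $t_{\rm rel}$.

The route from overlap to a Wasserstein bound, then to an entropy bound, then to mixing, follows the transport approach to cutoff of Pedrotti and Salez [PS2]; see also [Pe]. Its last step is a lemma of Salez [S1].

## 2. A truncated log-Harnack inequality

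In Sections 2 and 3 the chain is non-negatively curved. For each pair $a\ne b$, fix a neighbour $b^-$ of $b$ with $\rho(a,b^-)=\rho(a,b)-1$. The next lemma is the reference coupling of [Z], which builds on [BD, MS].

**Lemma 5.** *There is a Markov generator $\mathcal A$ on $V\times V$ such that:*

1. *each coordinate evolves with generator $L$, and the diagonal is never left;*
2. *$\mathcal A\rho\le0$;*
3. *for $a\ne b$, the transition $(a,b)\to(a,b^-)$ has rate $P(b,b^-)\ge1/\Delta$.*

*Proof.* On the diagonal, let the coordinates move together. For $a\neq b$, let $\gamma$ be an optimal coupling of $\widehat P(a,\cdot)$ and $\widehat P(b,\cdot)$, and give the transition $(a,b)\to(u,v)$ the rate $2\gamma(u,v)$. Properties 1 and 2 follow from $L=2(\widehat P-I)$ and (1).

For each $u\ne a$, replace the transition $(a,b)\to(u,b^-)$ by the two transitions $(a,b)\to(u,b)$ and $(a,b)\to(a,b^-)$, each at the original rate. The marginals do not change. The drift of $\rho$ changes by that rate times
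$$\rho(u,b)+\rho(a,b^-)-\rho(u,b^-)-\rho(a,b)=\rho(u,b)-\rho(u,b^-)-1\le0 .$$
Now the second coordinate can jump to $b^-$ only through $(a,b)\to(a,b^-)$, which gives property 3. ∎

Write $\mathrm{KL}(\cdot\,|\,\cdot)$ for relative entropy.

**Proposition 6.** *Let $\mu,\nu$ be probability measures on $V$, and let $t,\theta>0$. There is a probability measure $\mu'$ with*
$$\|\mu P_t-\mu'\|\le\frac{\Delta\,W_1(\mu,\nu)}{(e^\theta-1)\,t}\qquad\text{and}\qquad \mathrm{KL}(\mu'\,|\,\nu P_t)\le\theta\,W_1(\mu,\nu).$$

*Proof.* Put $W=W_1(\mu,\nu)$ and $\lambda=(e^\theta-1)/\Delta$. We consider two laws for a process $(X_u,Y_u)_{0\le u\le t}$, both started from the same optimal coupling of $\mu$ and $\nu$. Under $\mathbf P$ the generator is $\mathcal A$. Under $\mathbf Q$ the rate of $(a,b)\to(a,b^-)$ is increased by $\lambda$ at every off-diagonal state.

The added jumps do not move $X$, so $X_t$ has law $\mu P_t$ under $\mathbf Q$. Under $\mathbf P$, the law of $Y_t$ is $\nu P_t$. Let $\mu'$ be the law of $Y_t$ under $\mathbf Q$.

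Under $\mathbf Q$, the drift of $\rho$ is at most $-\lambda$ off the diagonal. Dynkin's formula gives
$$\lambda\int_0^t\mathbf Q(X_u\ne Y_u)\,du\le W. \tag{4}$$
The integrand is non-increasing, since the diagonal is never left. Hence
$$\|\mu P_t-\mu'\|\le\mathbf Q(X_t\ne Y_t)\le W/(\lambda t),$$
which is the first claim.

Let $q(a,b)=P(b,b^-)$. The log-likelihood ratio $\log(d\mathbf Q/d\mathbf P)$ is the sum of $\log(1+\lambda/q(a,b))$ over all jumps of type $(a,b)\to(a,b^-)$, minus $\lambda$ times the time spent off the diagonal. Under $\mathbf Q$ these jumps have rate $q+\lambda$. Writing $q_u=q(X_u,Y_u)$, we get
$$\mathrm{KL}(\mathbf Q\,|\,\mathbf P)=\mathbf E_{\mathbf Q}\int_0^t\mathbf 1_{\{X_u\ne Y_u\}}\Big[(q_u+\lambda)\log\Big(1+\frac\lambda{q_u}\Big)-\lambda\Big]du .$$
Since $q\log(1+\lambda/q)\le\lambda$ and $q\ge1/\Delta$, the bracket is at most $\lambda\log(1+\lambda\Delta)=\lambda\theta$. By (4), $\mathrm{KL}(\mathbf Q\,|\,\mathbf P)\le\theta W$. The data-processing inequality, applied to $Y_t$, gives the second claim. ∎

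## 3. The window bound

The next lemma is a form of the entropic mixing bound of [S1].

**Lemma 7.** *If $\mathrm{KL}(\mu\,|\,\pi)\le K$, $\delta\in(0,1)$ and $u=t_{\rm rel}(K+1)/\delta$, then $\|\mu P_u-\pi\|\le3\delta/2$.*

*Proof.* Let $h=d\mu/d\pi$ and $m=(K+1)/\delta$. Since $h\log h\ge-1/e$, we have $\mathbf E_\mu(\log h)_+\le K+1$. Thus $\mu(h>e^m)\le\delta$.

The function $g=h\mathbf 1_{\{h\le e^m\}}$ satisfies $\pi(g^2)\le e^m$. By the Poincaré inequality, the adjoint semigroup $P_u^*$ contracts mean-zero functions in $L^2(\pi)$ by the factor $e^{-u/t_{\rm rel}}=e^{-m}$. Hence
$$\|\mu P_u-\pi\|\le\delta+\tfrac12\|P_u^*g-\pi(g)\|_{L^2(\pi)}\le\delta+\tfrac12e^{-m/2}.$$
Finally, $e^{-m/2}\le1/m\le\delta$. ∎

**Proof of Theorem 4.** We may assume $W=W_1(\mu,\pi)>0$. Let $a=\sqrt{\Delta/t_{\rm rel}}$ and $\theta=2\log(1+a)$. Using $\log(1+a)\ge2a/(2+a)$, we obtain
$$\theta\,t_{\rm rel}=2\ell,\qquad \frac{\Delta}{e^\theta-1}=t_{\rm rel}\,\frac a{a+2}\le\frac\ell2 .$$
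Apply Proposition 6 with $\nu=\pi$ and $t=2\ell W/\varepsilon$. This gives $\mu'$ with $\|\mu P_t-\mu'\|\le\varepsilon/4$ and $\mathrm{KL}(\mu'\,|\,\pi)\le\theta W$.

Lemma 7 with $\delta=\varepsilon/2$ gives $\|\mu'P_u-\pi\|\le3\varepsilon/4$ for $u=(4\ell W+2t_{\rm rel})/\varepsilon$. Therefore $\|\mu P_{t+u}-\pi\|\le\varepsilon$. ∎

**Lemma 8.** *If $\|P_t(x,\cdot)-\pi\|\le1-\varepsilon$, then*
$$W_1\big(P_t(x,\cdot),\pi\big)\le\varepsilon^{-1/2}\big(\sqrt t+\sqrt{t_{\rm rel}/2}\big).$$

*Proof.* Let $\mu=P_t(x,\cdot)$ and let $f$ be $1$-Lipschitz. By (1) and $P_u=e^{2u(\widehat P-I)}$, every $P_uf$ is $1$-Lipschitz. Put $\Gamma g(y)=\frac12\sum_zP(y,z)(g(z)-g(y))^2$, so that $\Gamma P_uf\le1/2$. Differentiating $u\mapsto P_u[(P_{t-u}f)^2](x)$ gives
$$\operatorname{Var}_\mu f=2\int_0^tP_u\Gamma P_{t-u}f(x)\,du\le t .$$
The Poincaré inequality gives $\operatorname{Var}_\pi f\le t_{\rm rel}/2$.

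Let $\nu$ be $\mu\wedge\pi$, normalized to have mass one. By assumption, $\nu\le\mu/\varepsilon$ and $\nu\le\pi/\varepsilon$. By Cauchy–Schwarz,
$$|\nu(f)-\mu(f)|\le\sqrt{\operatorname{Var}_\mu f/\varepsilon},\qquad |\nu(f)-\pi(f)|\le\sqrt{\operatorname{Var}_\pi f/\varepsilon}.$$
Add these bounds and use Kantorovich duality. ∎

**Proof of Theorem 1.** Since $\Delta\ge1$, $t_{\rm rel}\ge1/2$, and $\log(1+y)/y$ is decreasing,
$$\ell\ge t_{\rm rel}\log\big(1+t_{\rm rel}^{-1/2}\big)\ge\frac{\log(1+\sqrt2)}{\sqrt2}\sqrt{t_{\rm rel}}\ge\tfrac12\sqrt{t_{\rm rel}} . \tag{5}$$
Let $t=t_S(1-\varepsilon)$. For each $x\in S$, apply Theorem 4 to $\mu=P_t(x,\cdot)$ and bound $W_1(\mu,\pi)$ by Lemma 8. With (5), this gives
$$t_S(\varepsilon)-t\le\varepsilon^{-3/2}\ell\,\Big(6\sqrt t+(3\sqrt2+4)\sqrt{t_{\rm rel}}\Big)\le11\,\varepsilon^{-3/2}\ell\sqrt{t+t_{\rm rel}} .$$

Now suppose $t_S(1/4)\gg\ell^2$. Then $t_S(1/4)\gg t_{\rm rel}$ by (5). For fixed $\varepsilon\le1/4$ we have $t_S(1-\varepsilon)\le t_S(1/4)\le t_S(\varepsilon)$, and the two outer terms differ by $o(t_S(1/4))$. This is cutoff. ∎

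**Proof of Corollary 2.** Sufficiency and the window bound follow from Theorem 1 and (3). For reversible chains, necessity follows from the classical bound $t_{\rm mix}(\varepsilon)\ge t_{\rm rel}\log\frac1{2\varepsilon}$ [LP]. ∎

## 4. Proof of Theorem 3

The chain has two coordinates, a *clock* $r$ and a *position* $z$, and both drift towards $0$. During the last part of the clock's descent, the position moves quickly and accumulates Gaussian fluctuations. Once the clock has run out, the position moves slowly near $0$. The fluctuations in position thus become large fluctuations in the time needed to reach equilibrium.

Two further features make this effect visible from the worst starting state. The clock has a long initial phase, and a position far from $0$ descends quickly even when the clock is at $0$.

### 4.1 Parameters

We drop the index $n$ and take $n$ large. Define an integer $k\ge1$ and numbers $\beta,s\in(0,1]$ as follows.

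- If $D\le T$, let $k=1$, $\beta=\sqrt{D/T}$ and $s=1/D$.
- If $D>T$, let $\beta=1$ and $s=1/T$, and let $k$ be the largest integer with $k^2e^k\le eD/T$.

Set
$$\eta=\frac s{k^2},\qquad N=\frac k{s\beta},\qquad Z=kN,\qquad R=\lceil N^2\rceil .$$
In both cases
$$T=\frac1{s\beta^2}=\eta N^2,\qquad D\asymp\frac{e^{\beta k}}\eta,\qquad \ell(D,T)\asymp N. \tag{6}$$
Since $D\to\infty$, we also have
$$\eta\to0,\qquad \beta Z=1/\eta\to\infty,\qquad \beta N=k/s\to\infty. \tag{7}$$
We assume $\eta\le1/4$ from now on. Because $k=1$ or $\beta=1$,
$$1-e^{-\beta j}\le\beta\quad(1\le j\le k),\qquad 1-e^{-\beta k/2}\ge\beta/3. \tag{8}$$

### 4.2 The chain

Let $A\ge2$ be an absolute integer constant, chosen in Step 2 of §4.5.

**The clock** is an autonomous birth-and-death chain on $\{0,\dots,AR\}$. It moves up at rate $\eta$ (except from $AR$) and down at rate
$$b(r)=\begin{cases}0,&r=0,\\1,&1\le r\le R,\\2,&r>R.\end{cases}$$
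Its stationary law $\nu$ satisfies $\nu(r+1)/\nu(r)\le\eta$.

Let $H$ be its hitting time of $0$. The passage time from $r$ to $r-1$ is stochastically at least an exponential variable of rate $b(r)$. It is stochastically at most the corresponding passage time of the walk on $\mathbb Z$ with rates $b(r)$ down and $\eta$ up. So it has mean $(1+O(\eta))/b(r)$ and variance $O(1)$. Successive passage times are independent. Hence, uniformly in the initial value $r_0$,
$$H=\sum_{r=1}^{r_0}\frac1{b(r)}+o(N^2)\quad\text{in probability}. \tag{9}$$
For $r_0=AR$ the sum equals $\tau R$, where $\tau=(A+1)/2$.

For $r_0\ge R$, let $F$ be the time spent in $\{1,\dots,R\}$ before $H$. Deleting the excursions above $R$ shows that $F$ has the law of the hitting time of $0$ for the clock restricted to $\{0,\dots,R\}$ and started at $R$. This law depends on neither $r_0$ nor $A$, and the same passage-time bounds give
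$$R\le\mathbf EF\le2R,\qquad\operatorname{Var}F\lesssim N^2. \tag{10}$$

**The position** takes values in $\{0,\dots,M\}$, where
$$v=\tfrac k2(1-e^{-\beta k}),\qquad M=\lceil v\,\mathbf EF+3Z\rceil .$$
By (7), (8) and (10), $M\lesssim k\beta N^2$. For real $y\ge0$, define
$$\varphi(y)=\min\Big\{1,\ \frac sk\Big(1+\frac yZ\Big)^2\Big\},\qquad
\varphi_r(y)=\begin{cases}\varphi(y),&r=0,\\1,&1\le r\le R,\\0,&r>R,\end{cases}$$
and, for $1\le j\le k$,
$$w_j(r,y)=\eta+s\,\mathbf 1_{\{j=1\}}+\tfrac12\varphi_r(y)\,\mathbf 1_{\{j=k\}} .$$
In state $(r,z)$, for each $1\le j\le k$, the position receives

- the proposal $-j$ at rate $w_j(r,z)$, and
- the proposal $+j$ at rate $e^{-\beta j}w_j(r,z+j)$.

A proposal is accepted unless it would leave $\{0,\dots,M\}$.

Let $\mathcal L$ be the generator of $(r_t,z_t)$. It is reversible with respect to
$$\pi(r,z)\propto\nu(r)e^{-\beta z},$$
and its graph distance is $|r-r'|+\lceil|z-z'|/k\rceil$. The total jump rate is at most $8$. The chain in Theorem 3 is $P=I+\mathcal L/16$. Below we measure time according to $\mathcal L$, which changes all times only by the factor $16$.

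### 4.3 Curvature

For each adjacent pair of states, we couple the jumps so that the drift of the distance is non-positive. The coupled jumps have total rate at most $16$. Dividing their rates by $16$ therefore gives a coupling of the two rows of $P$ with expected distance at most $1$. This proves (1) for $P$ and, by convexity, for $\widehat P$.

**Pairs $(r,z)$ and $(r+1,z)$.** Make identical moves in both copies at the largest possible rate. Every unmatched clock move makes the copies coalesce, and such moves have rate at least $b(r+1)-b(r)$.

Unmatched position moves increase the distance by one. They occur only if $r\in\{0,R\}$, and their total rate is then at most $1=b(r+1)-b(r)$. So the drift is non-positive.

**Pairs $(r,z)$ and $(r,z+j)$, with $1\le j\le k$.** Move the clocks together, and give both copies the same proposal at the largest possible rate. After a common proposal $\pm i$, the positions differ by $j$, or by $|j-i|$ if exactly one copy rejects. In either case the distance stays at most one.

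Unmatched proposals occur only when $r=0$. As $\varphi$ is non-decreasing, they all belong to the upper copy. They are

- the proposal $-k$, at rate $m_-=\frac12\big(\varphi(z+j)-\varphi(z)\big)$, which keeps the distance at most one;
- the proposal $+k$, at rate $m_+=\frac12e^{-\beta k}\big(\varphi(z+j+k)-\varphi(z+k)\big)$, which increases the distance by at most one.

It remains to produce coalescence at rate at least $m_+$.

Suppose $j=k$. Then the unmatched proposal $-k$ causes coalescence. For almost every $y\ge0$,
$$\varphi'(y+k)\le(1+k/Z)\,\varphi'(y)\le e^{\beta k}\varphi'(y).$$
Integrating over $[z,z+k]$ gives $m_+\le m_-$.

Suppose $j<k$. Then $\beta=1$ and $Z=1/\eta$. Since $\varphi'\le2/Z$, we get $m_+\le ke^{-k}\eta\le\eta$. Take rate $\eta$ out of each of the common proposals $-1,\dots,-j$, and match these again as follows:

- for $1\le i\le j$, pair the proposal $-i$ of the lower copy with the proposal $-(i-1)$ of the upper copy, where $0$ means no move;
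- give the proposal $-j$ to the upper copy alone.

The marginal rates are unchanged. After a paired move the positions differ by $j+1\le k$, or by $j-i+1\le k$ if the lower copy rejects. The lone move causes coalescence, at rate $\eta\ge m_+$.

### 4.4 The values of $\Delta$ and $t_{\rm rel}$

Every non-zero rate is at least $\eta e^{-\beta k}$. For $r>R$, the move $+k$ has rate at most twice this. By (6), $\Delta\asymp D$.

To bound $t_{\rm rel}$ from above, keep only the clock moves and the position moves $-1$ and $+1$ at rates $s$ and $se^{-\beta}$. This preserves $\pi$, lowers the Dirichlet form, and leaves a product of two birth-and-death chains.

Consider any birth-and-death chain on $\{0,\dots,m\}$ with down-rates in $[d,2d]$ whose stationary law satisfies $p(i+1)\le e^{-\alpha}p(i)$, where $0<\alpha\le1$. If a non-empty set $B$ avoids $0$ and $i=\min B$, the stationary flow out of $B$ is at least
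$$d\,p(i)\ge d\,(1-e^{-\alpha})\,p(B).$$
Every cut has a side that avoids $0$, so Cheeger's inequality gives a spectral gap $\gtrsim d\alpha^2$. Our two factors therefore have gaps $\gtrsim1$ and $\gtrsim s\beta^2$. Hence $t_{\rm rel}\lesssim T$.

For the reverse bound, take $f(r,z)=z$. Since $\beta M\to\infty$, we have $\operatorname{Var}_\pi f\asymp\beta^{-2}$. Moreover $\mathbf E_\pi\varphi_r(z+k)\lesssim\eta+s/k\lesssim s$. Summing over upward moves, and using that $k=1$ or $\beta=1$,
$$\mathcal E(f)\lesssim\sum_{j=1}^kj^2e^{-\beta j}\,\mathbf E_\pi w_j(r,z+j)\lesssim s .$$
Thus $t_{\rm rel}\asymp T$. By (6) and (7),
$$\ell(\Delta,t_{\rm rel})\asymp N,\qquad t_{\rm rel}=o(N^2). \tag{11}$$

### 4.5 Absence of cutoff

Write $d_x(t)=\|e^{t\mathcal L}(x,\cdot)-\pi\|$.

**Step 1: a set from which mixing is fast.** Let
$$G=\big\{(r,z):\ r\le\sqrt N,\ z\le k+\sqrt{N/\beta}\,\big\},$$
and let $H_G$ be its hitting time. Under $\pi$, the mean distance to $(0,0)$ is $O(1/\beta)$. So by (7), uniformly over $x\in G$,
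$$W_1(\delta_x,\pi)\lesssim\sqrt{N/\beta}+1/\beta=o(N).$$
Theorem 4 and (11) give $\max_{x\in G}d_x(\delta N^2)\to0$ for every fixed $\delta>0$. By the strong Markov property, uniformly in $x$ and $t$,
$$d_x(t+\delta N^2)\le\mathbf P_x(H_G>t)+o(1). \tag{12}$$

**Step 2: starting with $r_0\le R$.** The function $h(z)=\int_0^zdy/\varphi(y)$ is increasing and concave, and
$$h(M)\le M+kZ/s\lesssim k\beta N^2 .$$
Since $\beta Z\ge4$, we have $\varphi_r(z+k)\le(1+k/Z)^2\varphi_r(z)\le e^{\beta k/2}\varphi_r(z)$.

Suppose $r\le R$ and $z\ge k$. Then every downward proposal is accepted. By (8), the drift of the position is at most
$$-\tfrac k2\big(\varphi_r(z)-e^{-\beta k}\varphi_r(z+k)\big)\le-\tfrac{k\beta}6\varphi_r(z)\le-\tfrac{k\beta}6\varphi(z).$$
Concavity gives $\mathcal Lh\le-k\beta/6$ at such states. So from any state, the expected time until $z<k$ or $r>R$ is at most $C_0N^2$. Here $C_0$ is an absolute constant that does not depend on $A$.

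The process $2^{r_u}-\eta u$ is a supermartingale. Hence a clock started at $0$ exceeds $\sqrt N$ before time $2C_0N^2$ with probability at most $(1+2C_0N^2)\,2^{-\sqrt N}=o(1)$.

If $r_0\le R$, then $H\le2N^2$ with probability $1-o(1)$, by (9). Restarting at time $H$ and using Markov's inequality, we get
$$\mathbf P_{(r_0,z_0)}\big(H_G\le(2+2C_0)N^2\big)\ge\tfrac12-o(1)\qquad(r_0\le R). \tag{13}$$
We now fix $A$ so that $\tau=(A+1)/2\ge2+2C_0$.

**Step 3: fluctuations before the clock runs out.** Let $r_0\ge R$. For $u\le H$, let $S_u$ be the sum of all proposals up to time $u$, whether accepted or not. Before $H$, the proposal rates do not depend on the position. So, conditionally on the clock, $S$ has independent increments.

The rate of $+j$ is $e^{-\beta j}$ times the rate of $-j$. Hence every increment $\xi$ of $S$ satisfies $\mathbf E[e^{\beta\xi}\mid\text{clock}]=1$. Doob's inequality, applied forwards and backwards in time, gives
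$$\mathbf P\Big(\sup_{u\le H}S_u\ge y\Big)\le e^{-\beta y},\qquad \mathbf P\Big(\sup_{u\le H}(S_H-S_u)\ge y\Big)\le e^{-\beta y}. \tag{14}$$

Given the clock, $S_H$ is compound Poisson with jumps of size at most $k$. Its variance $\sigma^2$ is at least $k^2F/2$. Its mean is $-vF-v_0H$, where
$$0\le v_0=\sum_{j=1}^kj\big(\eta+s\mathbf 1_{\{j=1\}}\big)(1-e^{-\beta j})\le2s\beta .$$

By (9), (10) and Chebyshev's inequality, there is an absolute constant $C$ such that the event
$$\{\,|F-\mathbf EF|\le CN,\ \ H\le AN^2\,\}$$
has probability at least $1/2$ for large $n$. Note that $vN\le Z$ and $s\beta N^2=Z$. So on this event the conditional mean of $S_H$ is $-v\,\mathbf EF+O(Z)$, and $\sigma\ge Z/2$.

On the same event $k/\sigma\le2/N\to0$. By the Berry–Esseen bound for compound Poisson laws, the standardized conditional law of $S_H$ converges uniformly to the standard normal law. Since $M=v\,\mathbf EF+O(Z)$, there is an absolute constant $p_0\in(0,1/2)$ such that, for large $n$ and all $r_0\ge R$,
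$$\mathbf P(S_H\le-M)\ge p_0,\qquad\mathbf P(S_H\ge-v\,\mathbf EF)\ge p_0. \tag{15}$$

**Step 4: every starting state may mix early.** Let $r_0\ge R$. If no downward proposal is rejected before $H$, then $z_H\le z_0+S_H$. Otherwise, let $u$ be the time of the last such rejection; then $z_u<k$ and $z_H\le z_u+S_H-S_u$. Therefore
$$z_H\le\max\Big\{M+S_H,\ \ k+\sup_{u\le H}(S_H-S_u)\Big\}.$$
Apply (15), and (14) with $y=\sqrt{N/\beta}$, for which $\beta y\to\infty$. It follows that the state at time $H$ lies in $G$ with probability at least $p_0-o(1)$.

Together with (9) and (13), this gives $\mathbf P_x\big(H_G\le(\tau+\delta)N^2\big)\ge p_0-o(1)$ for every fixed $\delta>0$, uniformly over all states $x$. By (12),
$$\max_xd_x\big((\tau+2\delta)N^2\big)\le1-p_0+o(1). \tag{16}$$

**Step 5: one starting state may mix late.** Start from $x_*=(AR,z_0)$ with $z_0=\lceil v\,\mathbf EF+Z\rceil$. By (7), (14) and (15), with probability at least $p_0-o(1)$ we have
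$$S_H\ge-v\,\mathbf EF,\qquad\sup_{u\le H}S_u<Z,\qquad\sup_{u\le H}(S_H-S_u)<Z .$$
On this event $z_0+S_u$ stays in $[0,M]$. So no proposal is rejected, and $z_H=z_0+S_H\ge Z$. With (9), this gives, for every fixed $\delta>0$,
$$\mathbf P_{x_*}\big(z_H\ge Z,\ |H-\tau N^2|\le\delta N^2\big)\ge p_0-o(1). \tag{17}$$

We next show that the position descends slowly from a state $(0,z)$ with $z\ge Z$. Let $g(z)=(Z-z)_+^2$. Then $-2Z\le g'\le0$ on $[0,\infty)$, and $g(z+i)-g(z)\le g'(z)i+i^2$.

If $z\ge Z+k$, then $\mathcal Lg(r,z)=0$. If $z<Z+k$, then $z+k\le3Z\le M$, so all upward proposals are accepted. By (8) and the monotonicity of $\varphi_r$, the drift of the position is then at least $-2s\beta-k\beta\varphi_r(3Z)$. The sum of the squared jump sizes, weighted by their rates, is at most $4sk+k^2\varphi_r(3Z)$.

We have $\varphi_r(3Z)\le16s/k+\mathbf 1_{\{r\ge1\}}$ and $s\beta Z=k^2$. So at every state
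$$\mathcal Lg(r,z)\lesssim k^2+\frac{k^3}s\,\mathbf 1_{\{r\ge1\}} .$$
For a clock started at $0$, stationarity of $\nu$ gives
$$\mathbf P(r_u\ge1)\le\frac{\nu(r\ge1)}{\nu(0)}\le2\eta\le\frac{2s}k .$$
By Dynkin's formula, $\mathbf E_{(0,z)}\,g(z_u)\le C_1k^2u$ for all $z\ge Z$, with an absolute constant $C_1$. Markov's inequality yields
$$\mathbf P_{(0,z)}(z_u\le Z/2)\le\frac{4C_1u}{N^2}\qquad(z\ge Z). \tag{18}$$

Fix $\delta=1/(32C_1)$ and put $t=(\tau+3\delta)N^2$. On the event in (17) we have $0\le t-H\le4\delta N^2$. The strong Markov property at $H$ and (18) give $\mathbf P_{x_*}(z_t>Z/2)\ge p_0/2-o(1)$. On the other hand, $\pi(z>Z/2)\le e^{-\beta Z/2}\to0$. Therefore
$$d_{x_*}\big((\tau+3\delta)N^2\big)\ge p_0/2-o(1). \tag{19}$$

**Conclusion.** Let $\varepsilon=p_0/4$. By (16) and (19), for large $n$,
$$t_{\rm mix}(1-\varepsilon)\le(\tau+2\delta)N^2,\qquad t_{\rm mix}(\varepsilon)\ge(\tau+3\delta)N^2 .$$
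So the window is at least $\delta N^2$.

Theorem 1 and (11) give $t_{\rm mix}\le t_{\rm mix}(\varepsilon)\lesssim N^2$. Conversely, by (9), a clock started at $AR$ has not reached $0$ at time $N^2$ with probability $1-o(1)$, whereas $\nu(0)\to1$. So $t_{\rm mix}\ge N^2$.

Thus $t_{\rm mix}\asymp N^2\asymp\ell(D,T)^2$, the window has the same order, and $t_{\rm mix}/t_{\rm rel}\asymp1/\eta\to\infty$. This proves Theorem 3. ∎
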